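\documentclass[12pt,leqno,a4paper]{report}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\specb}{\mathcal{S}_B}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Products in parametrised cohomology theories\\ with and without an infinite loop base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
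\tableofcontents

\chapter*{Introduction}

A spectrum parametrised by a space $B$ represents a cohomology theory on spaces over $B$, with the reference map $X\to B$ in the role of a twist. Before such a theory can be called multiplicative, the category $\specb$ of parametrised spectra needs a product. Waldm\"uller \cite[Section 1.4]{W} constructs a symmetric monoidal structure on $Ho\specb$ whenever a pointed $E_\infty$-operad acts on $B$. It is the external smash product pushed forward along the multiplication of $B$, and its unit is the sphere spectrum concentrated at the base point. Ando, Blumberg and Gepner \cite{ABG} refine this convolution to a symmetric monoidal $\infty$-category and treat $E_n$-spaces in the same way. A point-set model is given in \cite{HSS} and applied to twisted $K$-theory in \cite{HS}.

All these constructions start from a multiplication on $B$. We ask whether one is needed. For connected $B$, a \emph{coherent product} will be a symmetric monoidal structure on the $\infty$-category $\specb$ which preserves colimits in each variable and has the unit just described. By Lurie's Morita theory, one exists exactly if the spherical group ring $\Sph[\Omega B]$ refines to an $E_\infty$-ring. The natural guess is that this forces $B$ to be an infinite loop space, just as a group with commutative group ring is abelian. We disprove this in general and prove it under each of two finiteness conditions.
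\begin{itemize}
\item For every $k\geq1$, the infinite Stiefel manifold $U/U(k)$ admits a coherent product. For even $k$ it is not even an $H$-space (Theorem \ref{stiefel}). Thus the conclusion of Waldm\"uller's theorem, in its $\infty$-categorical form, holds for bases which carry no multiplication at all.
\item Let $B$ be simply connected with finitely many non-zero homotopy groups, all finitely generated, and with $\pi_2B$ finite. Then $B$ admits a coherent product if and only if it is an infinite loop space (Theorem \ref{postnikov}).
\item A connected finite complex admits a coherent product if and only if it is homotopy equivalent to a torus (Theorem \ref{torus}).
\end{itemize}
Whenever a coherent product exists, the resulting twisted theories have cup products, the sum of twists being formed in an enlargement of $B$ (Proposition \ref{cup}).

The closest earlier work on the first result is that of Hahn and Yuan \cite{HY}. They show that the Mitchell--Richter splitting \cite{CM} of $\Sph[\Omega SU(n)]$ is a splitting of $A_\infty$-rings, and for $n=\infty$ this is our case $k=1$. They leave other Stiefel manifolds open, for lack of a multiplicative filtration. We construct one for $U/U(k)$ as a bar construction and identify its associated graded with an $E_\infty$-ring. That calculus then splits the filtration is an idea of Goodwillie and Arone \cite{Arone}, made multiplicative in \cite{HY}. A precedent with less commutativity is the $E_2$-structure on $\Sph[\Omega S^{2k+1}]$ which comes from \cite{Rot}. The second result is a rigidity statement in the spirit of \cite{CNY}, which concerns maps between the standard $E_\infty$-rings $\Sph[A]$ for discrete abelian groups $A$. Here the $E_\infty$-structure is arbitrary and the group is not known to be commutative. The third result is a stable analogue of Hubbuck's torus theorem \cite{Hubbuck}.

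We do not settle the case of Postnikov systems with $\pi_1\neq0$ or $\pi_2$ infinite, and we do not claim that every coherent product over an infinite loop space is a convolution. The two necessity results use the full coherence, not just a structure on $Ho\specb$.

The first chapter translates the question into one about rings and proves a form of the Segal conjecture for Eilenberg--Mac Lane spaces. The second chapter contains the two necessity results. The last chapter, which uses only Section \ref{secprod}, treats the Stiefel manifolds.

We work with $\infty$-categories as in \cite{HA} and write $\otimes$ for the smash product. The spectrum $\Sph[X]$ is $\Sigma^\infty_+X$, and $\Sph_p[X]$ is its $p$-completion. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$. For a space or spectrum $Y$, we write $Y^A$ for the object of unpointed maps from $A$ to $Y$.

\chapter{Basic definitions and constructions}

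\section{Coherent products}\label{secprod}

Let $B$ be a connected space with base point $i:\ast\to B$, and put $G=\Omega B$. Let $\specb$ be the $\infty$-category of functors from $B$ to spectra. Its homotopy category is that of May and Sigurdsson \cite[Appendix B]{ABG}.

\begin{definition}
A coherent product over $B$ is a symmetric monoidal structure on $\specb$ which preserves colimits in each variable and has unit $i_!\Sph$.
\end{definition}
Convolution over an infinite loop space is an example. Any coherent product makes $Ho\specb$ symmetric monoidal.

\begin{proposition}\cite[7.1.2.1, 7.1.2.7]{HA}\label{morita}
There is a coherent product over $B$ if and only if the $E_1$-ring $\Sph[G]$ refines to an $E_\infty$-ring.
\end{proposition}
\pf The object $i_!\Sph$ is a compact generator, and $\specb$ is the category of $\Sph[G]$-modules. Modules over an $E_\infty$-ring have a tensor product of the required kind. Conversely, the endomorphism ring of a symmetric monoidal unit is an $E_\infty$-ring. \qed

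Suppose that $R=\Sph[G]$ is an $E_\infty$-ring. Then $B^+=BGL_1R$ is an infinite loop space, and the inclusion $G\to GL_1R$ deloops to $j:B\to B^+$.

\begin{proposition}\label{cup}
There is a lax symmetric monoidal functor $E\mapsto E^+$ from $\specb$ to $\mathcal{S}_{B^+}$, equipped with convolution, such that $j^\ast E^+\simeq E$.
\end{proposition}
\pf The inclusion of $B^+$ into $R$-modules extends to a symmetric monoidal colimit-preserving functor $Th:\mathcal{S}_{B^+}\to\specb$, the Thom spectrum functor of \cite{ABG}. The composite $Th\circ j_!$ preserves colimits and restricts on $B$ to the Yoneda functor, so it is the identity. Take $E\mapsto E^+$ to be the right adjoint of $Th$. \qed

A monoid $E$ over $B$ therefore extends to a parametrised ring spectrum over $B^+$, to which the constructions of \cite[Chapter 2]{W} apply. In particular, twists $q,r:X\to B$ give a cup product
$$E^n(X,q)\times E^m(X,r)\to (E^+)^{n+m}(X,jq+jr).$$

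\section{Units and indecomposables}

Let $R$ be a connective $E_\infty$-ring with an $E_\infty$-augmentation $R\to\Sph$. Its spectrum of indecomposables $t(R)$, or topological Andr\'e--Quillen homology \cite{BM}, corepresents the functor which sends a spectrum $M$ to the space of augmented maps from $R$ to the square-zero extension $\Sph\oplus M$. The functor $t$ takes pushouts to pushouts. The universal derivation gives a natural map
$$\lambda: gl_1R\to gl_1(\Sph\oplus t(R))\simeq gl_1\Sph\oplus t(R)\to t(R).$$
For a connected spectrum $e$, the adjunction between $\Sph[\Omega^\infty -]$ and $gl_1$ shows that
\begin{equation}\label{taq}
e\to gl_1\Sph[\Omega^\infty e]\stackrel{\lambda}{\to}t(\Sph[\Omega^\infty e])
\end{equation}
is an equivalence. We use the same notation for $p$-complete rings augmented over $\Sph_p$. Then $t$ is $p$-completed, and (\ref{taq}) becomes $p$-completion.

\begin{lemma}\label{lift}
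Let $x$ be a spectrum and $A=K(\pi,m)$, with $\pi$ abelian and $m\geq1$. If $\Map_\ast(A,\Omega^\infty x)$ is contractible, then every pointed map $A\to\Omega^\infty\Sigma x$ is homotopic to $\Omega^\infty$ of a map $\Sigma^mH\pi\to\Sigma x$.
\end{lemma}
\pf Put $A_j=K(\pi,m+j)$ and $y_j=\map(\Sigma^{-j}\Sigma^\infty A_j,x)$, so that $\map(\Sigma^mH\pi,x)=\lim y_j$. Suppose that $\pi_iy_j=0$ for $i\geq0$. For $j=0$ this is the hypothesis.

The bar filtration of $A_{j+1}=BA_j$ filters the cofibre of $\Sigma A_j\to A_{j+1}$ with quotients $\Sigma^sA_j^{\wedge s}$, $s\geq2$. Hence the fibre of $y_{j+1}\to y_j$ is the limit of a tower with layers
$$\Sigma^{1-s}\map(\Sigma^\infty A_j^{\wedge(s-1)},y_j),\qquad s\geq2.$$
As $A_j$ is connected, these have no homotopy in degrees $\geq-2$. So $y_{j+1}\to y_j$ is an isomorphism on $\pi_i$ for $i\geq-1$. By induction this holds for all $j$, and $\pi_{-1}\lim y_j\cong\pi_{-1}y_0$. \qed

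\section{Stable maps out of Eilenberg--Mac Lane spaces}

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, and these are finite $p$-groups. A cosimplicial $p$-finite space is \emph{bounded} if its terms are all $n$-truncated for a single $n$.

Put $T_j=\tau_{\leq j}(\Sph/p^j)$. This spectrum is a finite extension of shifts of $H\F_p$, and for connective $X$ we have
\begin{equation}\label{tower}
X^\wedge_p\simeq\lim_j\, T_j\otimes X.
\end{equation}

Lemma \ref{tate} below is a form of Lannes' generalised Segal conjecture \cite{Lannes}, and the case $Z=\ast$ of Proposition \ref{segal} is due to Lee \cite{Lee}. We prove the forms that we need.

\begin{lemma}\label{tot}
If $Z^\bullet$ is a bounded cosimplicial $p$-finite space, then $\Sph_p[\Tot Z^\bullet]\simeq\Tot\Sph_p[Z^\bullet]$.
\end{lemma}
\pf The Eilenberg--Moore spectral sequence converges when the fundamental group of the base acts nilpotently on the homology of the fibre \cite{Dwyer}. So $C^\ast(-;\F_p)$ takes finite limits of $p$-finite spaces to colimits of $E_\infty$-algebras. The partial totalisations of $Z^\bullet$ are finite limits, and by boundedness they eventually agree with $\Tot Z^\bullet$. Thus $C^\ast(\Tot Z^\bullet)$ is the geometric realisation of $C^\ast(Z^\bullet)$ in $E_\infty$-algebras, and hence in chain complexes.

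All spaces involved are of finite type. Dualising shows that $H\F_p\otimes\Sph[-]$ preserves this totalisation. Then so does each $T_j\otimes\Sph[-]$, and (\ref{tower}) finishes the proof. \qed

\begin{lemma}\label{tate}
For a $p$-finite space $Z$ with an action of $C_p$, the composite
$$\Sph_p[Z^{hC_p}]\to\Sph_p[Z]^{hC_p}\to\Sph_p[Z]^{tC_p}$$
is an equivalence.
\end{lemma}
\pf If $Z=Y^p$ with the cyclic action, the composite comes from the Tate diagonal of $\Sph[Y]$ \cite[IV.3.1]{NS}. For a bounded below spectrum $X$, the Tate diagonal $X\to(X^{\otimes p})^{tC_p}$ is $p$-completion \cite[III.1.7]{NS}. This settles the case $Z=Y^p$.

A general $Z$ is the totalisation of the bounded cosimplicial space $\Map(C_p^{\bullet+1},Z)$, whose terms have the form $Y^p$. Homotopy fixed points and homotopy orbits of spaces preserve totalisations, $p$-finiteness and boundedness. By Lemma \ref{tot}, this totalisation is therefore preserved by each of
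$$Z\mapsto\Sph_p[Z^{hC_p}],\qquad Z\mapsto\Sph_p[Z_{hC_p}],\qquad Z\mapsto\Sph_p[Z]^{hC_p}.$$
The Tate construction is the cofibre of the norm from the second functor to the third, so it preserves the totalisation too. \qed

\begin{proposition}\label{segal}
For $Z$ $p$-finite and $l\geq2$, the natural map
$$\Sph_p[Z^{K(\Z/p,l)}]\to\Sph_p[Z]^{K(\Z/p,l)}$$
is an equivalence.
\end{proposition}
\pf First let $l=2$. The map $f:\ast\to A=K(\Z/p,2)$ has fibre $H=BC_p$. Write $\Gamma$ for sections over $A$, and work in $p$-complete spectra.

We claim that $\Gamma(f_!\Sph_p[Y])=0$ for $p$-finite $Y$. By (\ref{tower}), this spectrum is $\lim_j(T_j\otimes\Sph[Y]\otimes\Sph[H])^{hH}$. Now $H\F_p\otimes\Sph[Y]$ is a sum of shifts of $H\F_p$, finitely many in each degree, and after smashing with $\Sph[H]$ this sum is also a product. It therefore suffices to show that $(H\F_p\otimes\Sph[H])^{hH}=0$. This follows once $\Ext_\Lambda(\F_p,\Lambda)=0$ for the Pontrjagin ring $\Lambda=H_\ast(H;\F_p)$.

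The ring $\Lambda$ is an infinite tensor product of exterior and truncated polynomial algebras. Let $\Lambda_n$ be the product of the first $n$ factors. It is self-injective and $\Lambda$ is free over it. So $\Ext_{\Lambda_n}(\F_p,\Lambda)$ reduces to $\Hom_{\Lambda_n}(\F_p,\Lambda)$, which vanishes below the top degree of $\Lambda_n$. This top degree tends to infinity, and the Milnor sequence gives the claim.

Since $f$ has fibre $BC_p$, there is a norm map $f_!\to f_\ast$, whose cofibre $f_t$ is fibrewise the Tate construction \cite[Section I.1]{NS}. The composite
$$\Sph_p[f_\ast Y]\to f_\ast\Sph_p[Y]\to f_t\Sph_p[Y]$$
is a fibrewise equivalence by Lemma \ref{tate}. By the claim, the second map becomes an equivalence on applying $\Gamma$, and hence so does the first. As $\Gamma f_\ast$ is the identity, it follows that
$$\Sph_p[\Gamma W]\to\Gamma\,\Sph_p[W]$$
is an equivalence for $W=f_\ast Y$.

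Any local system $W$ of $p$-finite spaces on $A$ is the totalisation of $(f_\ast f^\ast)^{\bullet+1}W$. The terms have the form $f_\ast Y$, and both the fibres and the spaces of sections form bounded cosimplicial $p$-finite spaces. By Lemma \ref{tot}, the last displayed map is an equivalence for all such $W$. Constant $W$ gives the case $l=2$.

If the proposition holds for $K(\Z/p,l)$ and all $Z$, iteration gives the same statement for the powers $K(\Z/p,l)^n$. Since $K(\Z/p,l+1)$ is the realisation of a simplicial space with these terms, Lemma \ref{tot} gives the case $l+1$. \qed

\begin{lemma}\label{null}
Let $G$ be a connected loop space with finitely generated homotopy groups and $\pi_iG=0$ for $i\geq m$. Then $\Sph_p[G]\to\Sph_p[G]^{K(\pi,m)}$ is an equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $\pi$ has prime order and $m\geq2$;
\item[(b)] $\pi=\Z$, $m\geq3$ and $\pi_{m-1}G$ is torsion-free.
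\end{enumerate}
\end{lemma}
\pf In case (a) we may assume that $\pi=\Z/p$, since otherwise $K(\pi,m)$ is mod $p$ acyclic. Put $l=m$ in case (a) and $l=m-1$ in case (b), and let $A=K(\Z/p,l)$. Then $l\geq2$. The space $\Map_\ast(A,G^\wedge_p)$ is contractible: in case (a) for connectivity reasons, and in case (b) because $\Hom(\Z/p,\pi_{m-1}G\otimes\Z_p)=0$.

Let $\{G_\alpha\}$ be the $p$-profinite completion of $G$. Its limit is $G^\wedge_p$, and $H^\ast(G;\F_p)$ is the colimit of the $H^\ast(G_\alpha;\F_p)$. By (\ref{tower}) we get $\Sph_p[G]\simeq\lim\Sph_p[G_\alpha]$. The map $\{G_\alpha\}\to\{G_\alpha^A\}$ is an equivalence on limits. By Whitehead's theorem for $p$-profinite spaces \cite[3.2.2]{DAG}, it is an equivalence of pro-objects. Proposition \ref{segal} now gives
$$\Sph_p[G]\simeq\lim\Sph_p[G_\alpha^A]\simeq\lim\Sph_p[G_\alpha]^A\simeq\Sph_p[G]^A.$$
This proves (a). In case (b), the same equivalence follows for $K(\Z/p^j,l)$ by induction over fibrations with fibre $A$, and then for the colimit $K(\Z/p^\infty,l)$. This space is mod $p$ equivalent to $K(\Z,m)$. \qed

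\chapter{Necessity of the infinite loop structure}

\section{Finite Postnikov systems}

In this section, $B$ is simply connected with finitely many non-zero homotopy groups, all finitely generated, and $\pi_2B$ is finite. As before, $G=\Omega B$. The idea is that the top homotopy group of $G$ automatically maps to the units of $\Sph[G]$ by an infinite loop map. It can then be divided out without losing the $E_\infty$-structure.

\begin{proposition}\label{padic}
Let $R$ be an $E_\infty$-ring with an equivalence $\Sph_p[G]\simeq R$ of $E_1$-rings. Then there is an $E_\infty$-augmentation $R\to\Sph_p$ for which
$$B\to BGL_1R\stackrel{\lambda}{\to}\Omega^\infty\Sigma t(R)$$
induces an isomorphism $\pi_\ast B\otimes\Z_p\cong\pi_\ast\Sigma t(R)$.
\end{proposition}
\pf We use induction on the rank of $\bigoplus_i\pi_iB$ plus the length of its torsion subgroup. For $B=\ast$ there is nothing to prove.

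Let $\pi_mB$ be the top homotopy group. If it has torsion, let $\pi$ be a subgroup of prime order. Otherwise $m\geq3$, and we let $\pi$ be an infinite cyclic summand. There is a fibration
$$A=K(\pi,m)\to B\to B',$$
and the induction hypothesis applies to $B'$. Put $K=\Omega A$ and $G'=\Omega B'$. Lemma \ref{null} applies to both $G$ and $G'$.

\emph{Dividing out $K$.} Since $A$ is connected, Lemma \ref{null} gives
$$\Map_\ast(A,GL_1R)\simeq\Map_\ast(A,\Omega^\infty R)\simeq\ast.$$
By Lemma \ref{lift}, the composite $A\to B\to BGL_1R$ is an infinite loop map. So the $E_1$-map $\Sph_p[K]\to\Sph_p[G]\simeq R$ refines to an $E_\infty$-map $\phi$. Form the pushout of $p$-complete $E_\infty$-rings
$$q:R\to R'=R\otimes_{\Sph_p[K]}\Sph_p.$$
As a left $R$-module under $R$, the pushout depends only on the $E_1$-map underlying $\phi$. It is therefore equivalent to $\Sph_p[G_{hK}]=\Sph_p[G']$. In particular, $(R')^A\simeq R'$ by Lemma \ref{null}.

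\emph{The ring $R'$ is the group ring of $G'$.} Put $X=BGL_1R'$. The composite $B\to BGL_1R\to X$ is null on $A$, because $q\phi$ factors through the augmentation of $\Sph_p[K]$. We have $\Omega\Map_\ast(A,X)=\Map_\ast(A,GL_1R')\simeq\ast$, so the constant maps $X\to X^A$ form the inclusion of a component. Regard maps $B\to X$ as sections of a fibration over $B'$ with fibre $X^A$. It follows that our composite factors through $B'$; this is Zabrodsky's lemma.

We obtain an $E_1$-map $\psi:\Sph_p[G']\to R'$ whose composite with $\Sph_p[G]\to\Sph_p[G']$ is $q$. In particular $\psi$ is a map of left $R$-modules under $R$. Now $K$ acts trivially on $R'$ through $q\phi$, so
$$\map_R(\Sph_p[G'],R')\simeq(R')^{hK}\simeq(R')^A\simeq R',$$
the composite being restriction along $R\to\Sph_p[G']$. Hence there is only one module map under $R$, up to homotopy. So $\psi$ is the equivalence of modules found above.

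\emph{Conclusion.} By induction, $R'$ has an augmentation with the required property. Compose it with $q$. The pushout defining $R'$ is then one of augmented rings, and we get a cofibre sequence
$$t(\Sph_p[K])\to t(R)\to t(R').$$
Naturality of $\lambda$ gives a commutative diagram
$$\begin{array}{ccccc}
\pi_\ast A\otimes\Z_p&\to&\pi_\ast B\otimes\Z_p&\to&\pi_\ast B'\otimes\Z_p\\
\downarrow&&\downarrow&&\downarrow\\
\pi_\ast\Sigma t(\Sph_p[K])&\to&\pi_\ast\Sigma t(R)&\to&\pi_\ast\Sigma t(R').
\end{array}$$
The top row is short exact. The left vertical map is an isomorphism by (\ref{taq}), and the right one by induction. So the last map of the bottom row is onto in all degrees, and that row is short exact as well. The five lemma completes the proof. \qed

\begin{theorem}\label{postnikov}
Let $B$ be simply connected with finitely many non-zero homotopy groups, all finitely generated, and with $\pi_2B$ finite. There is a coherent product over $B$ if and only if $B$ is an infinite loop space.
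\end{theorem}
\pf One direction is given by convolution. Conversely, let $R=\Sph[G]$ be an $E_\infty$-ring. Proposition \ref{padic} provides $E_\infty$-maps $R\to\Sph_p$ for all $p$, and we also have $R\to\pi_0R=\Z\to\Q$. The sphere is the pullback of
$$\textstyle\Q\to(\prod_p\Sph_p)_\Q\leftarrow\prod_p\Sph_p.$$
The middle ring is discrete, so the space of $E_\infty$-maps from $R$ to it is contractible. The maps therefore glue to an augmentation $R\to\Sph$.

The homotopy groups of $R$ are finitely generated, hence so are those of $t(R)$ \cite[7.2.4.31, 7.4.3.18]{HA}. The $p$-completion of $t(R)$ is $t(R^\wedge_p)$. By Proposition \ref{padic}, the map $B\to\Omega^\infty\Sigma t(R)$ induces an isomorphism on $\pi_\ast\otimes\Z_p$ for every $p$. Thus it is an equivalence. \qed

\section{Finite complexes}

\begin{theorem}\label{torus}
There is a coherent product over a connected finite complex $B$ if and only if $B$ is homotopy equivalent to a torus.
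\end{theorem}
\pf A torus is an infinite loop space. Conversely, let $R=\Sph[G]$ be an $E_\infty$-ring and let $G_0\subset G$ be the unit component.

\emph{The space $B$ is nilpotent.} The ring $H_\ast(G;\Z)$ is graded commutative. So $\pi=\pi_1B$ is abelian and acts trivially on $H_\ast(G_0)$. Suppose it acts nilpotently on $\pi_iG_0$ for $i\leq n$. Then it acts nilpotently on the homology groups of the Postnikov section $\tau_{\leq n}G_0$, by the Serre spectral sequence. The exact sequence
$$H_{n+2}(\tau_{\leq n}G_0)\to\pi_{n+1}G_0\to H_{n+1}(G_0)$$
continues the induction. Thus $B$ is nilpotent, and its homotopy groups are finitely generated.

\emph{Hopf algebras.} Let $\kappa$ be a field. The augmentation of $\kappa[G]=H\kappa\otimes R$ is an $E_\infty$-map, since it factors through the discrete commutative ring $\kappa[\pi]$. So the multiplication $\kappa[G]\otimes_\kappa\kappa[G]\to\kappa[G]$ is a map of augmented $E_1$-algebras. It induces a coproduct which makes $H^\ast(B;\kappa)=\Ext_{\kappa[G]}(\kappa,\kappa)$ a connected Hopf algebra.

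Let $B\to T$ be the map to a torus which realises $\pi\to\pi/\text{torsion}$, and let $F$ be its fibre. Classes of degree one are primitive, so $H^\ast(T;\kappa)\to H^\ast(B;\kappa)$ is a map of Hopf algebras. It is injective on primitives, hence injective, and the target is free over the source \cite{MM}. The Eilenberg--Moore spectral sequence, which converges by nilpotence, gives
$$H^\ast(F;\kappa)\cong H^\ast(B;\kappa)\otimes_{H^\ast(T;\kappa)}\kappa.$$
This is again a finite-dimensional connected Hopf algebra.

\emph{The space $F$ is rationally acyclic.} Suppose not. As $\pi_1F$ is finite, $H^\ast(F;\Q)$ is exterior on generators of degrees $2k_i+1\geq3$. The universal cover $\tilde B$ has the same rational cohomology, by nilpotence. It is of finite type and finite-dimensional. So it is $p$-locally equivalent to $\prod_iS^{2k_i+1}$ for almost all $p$, and we fix such an odd prime.

By the James splitting, $R_{(p)}$ is a wedge of spheres. Hence the reduced powers $P^j$, $j>0$, vanish on $H^\ast(R;\F_p)$. Moreover, for $k=k_1$ there is a map $x:S^{2k}\to R_{(p)}$ whose Hurewicz image satisfies $x^p\neq0$ in $H_\ast(R;\F_p)$. We now argue as in \cite{Nishida}. The $E_\infty$-structure gives a map
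$$((S^{2k})^{\wedge p})_{hC_p}\to R_{(p)}$$
which carries the bottom cell to $x^p$. The bottom cohomology class of the source therefore comes from $R$, and all $P^j$ with $j>0$ vanish on it.

On the other hand, the source is the $2k$-fold suspension of the Thom space over $BC_p$ of $k$ copies of the reduced complex regular representation. The Euler class of this bundle is not nilpotent. So its Thom class $u$ satisfies $P^{k(p-1)}u=u^p\neq0$, a contradiction.

\emph{The space $F$ is contractible.} Its total integral homology is finitely generated, and its Euler characteristic is $1$. By Borel's theorem \cite{MM}, $H^\ast(F;\F_p)$ is a tensor product of exterior algebras on odd generators and truncated polynomial algebras whose height is a power of $p$. Each such factor has Euler characteristic divisible by $p$, so there are no factors. This holds for every $p$. Thus $F$ is acyclic and nilpotent, hence contractible. \qed

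\chapter{Examples}

\section{Filtered functors}

Let $\mathcal{J}$ be the topological category of finite-dimensional real inner product spaces and isometric embeddings. Let $\mathcal{C}$ be the $\infty$-category of functors from $\mathcal{J}$ to spectra, with the objectwise smash product. A functor is \emph{homogeneous of degree $d$} if it has the form
$$V\mapsto(S^{\re^d\otimes V}\otimes\Theta)_{hO(d)}$$
for a spectrum $\Theta$ with $O(d)$-action. These functors are closed under finite sums, and degrees add under smash products.

By \cite[5.4, 5.7]{Weiss}, a homogeneous functor $Y$ of degree $e<d$ is polynomial of degree $\leq d-1$. By \cite[4.2, 5.3]{Weiss}, its $d$-th derivative at $0$, which is $\map(S^{\re^d\otimes -},Y)$, then vanishes. Passing to colimits, we get
\begin{equation}\label{weiss}
\map(X,Y)=0\quad\text{if $X,Y$ are homogeneous and }\deg X>\deg Y.
\end{equation}

Filtered objects $X_0\to X_1\to\cdots$ and graded objects are indexed on $\mathbb{N}_0$ and multiplied by Day convolution. We call the index the weight. The associated graded functor $\gr$ and the functor $s$ with $(sP)_n=\bigoplus_{i\leq n}P_i$ are symmetric monoidal and preserve colimits, and $\gr\circ s\simeq id$ \cite{Rot}.

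If $P$ is a graded algebra whose weight zero part is the unit, then the space of graded algebra maps from $P$ to the unit is contractible, since such a map is determined in weight zero. We call this map the projection. The next lemma is a version of the splitting argument of \cite{Arone,HY}.

\begin{lemma}\label{split}
Let $X$ be a filtered $E_1$-algebra in $\mathcal{C}$ such that $\gr_nX$ is homogeneous of degree $2n$ for all $n$. Then $X\simeq s(\gr X)$ as filtered $E_1$-algebras, by an equivalence which induces the identity on $\gr X$.
\end{lemma}
\pf The filtered objects satisfying the hypothesis form a full symmetric monoidal subcategory $\mathcal{D}$. It suffices to show that $\gr$ is fully faithful on $\mathcal{D}$. For then it is also fully faithful on algebras, and both $X$ and $s(\gr X)$ lie in $\mathcal{D}$.

Every object of $\mathcal{D}$ is built by extensions and a sequential colimit from objects $Z\langle n\rangle$. Here $Z$ is homogeneous of degree $2n$, and $Z\langle n\rangle$ is $0$ in weights below $n$ and $Z$ from weight $n$ on. For $Y\in\mathcal{D}$, the map
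$$\map(Z\langle n\rangle,Y)=\map(Z,Y_n)\to\map(Z,\gr_nY)$$
has fibre $\map(Z,Y_{n-1})$, which vanishes by (\ref{weiss}). \qed

\section{Observable pairs}

Let $D\subset\cx$ be the open unit disc, and write $V_\cx=V\otimes\cx$.

\begin{definition}
For $V\in\mathcal{J}$ and a finite-dimensional complex vector space $\xi$, let $M(V,\xi)$ be the space of pairs of linear maps $A:\xi\to\xi$ and $C:\xi\to V_\cx$ such that the spectrum of $A$ lies in $D$ and no eigenvector of $A$ lies in $\ker C$.
\end{definition}
These are the observable pairs of linear systems theory. Their moduli spaces are pieces of the Beilinson--Drinfeld Grassmannian used in \cite{HY}.

Disjoint little discs $z\mapsto r_iz+c_i$ act by
$$\textstyle\prod_iM(V,\xi_i)\to M(V,\bigoplus_i\xi_i),\qquad(A_i,C_i)_i\mapsto\big(\bigoplus_i(r_iA_i+c_i),\ \sum_iC_i\big).$$
The result is observable because the summands have disjoint spectra. These operations are natural in $V$ and in isomorphisms of the $\xi_i$, and they are compatible with composition of little discs. So $\xi\mapsto M(V,\xi)$ is an $E_2$-algebra for Day convolution on the groupoid of complex vector spaces under direct sum. In the same way, $\xi\mapsto\ast$ and $\xi\mapsto S^{\Hom(\xi,V_\cx)}$ are commutative algebras, in spaces and in pointed spaces respectively. On homotopy orbits we obtain graded objects
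$$M_n(V)=M(V,\cx^n)_{hGL_n},\qquad N_n=BGL_n,\qquad R_n(V)=\Sigma^\infty(S^{\Hom(\cx^n,V_\cx)})_{hGL_n}.$$
Here $M(V)$ is an $E_2$-space, $N$ is an $E_\infty$-space and $R(V)$ is an $E_\infty$-ring. There is an $E_2$-map $M(V)\to N$, and the zero section is an $E_\infty$-map $\zeta:\Sph[N]\to R(V)$. Everything is functorial in $V$. The functor $R_n$ is homogeneous of degree $2n$, with $\Theta=\Sph[O(2n)/U(n)]$.

Recall that $H_\ast N=\Z[b_0,b_1,\dots]$, where $b_i$ generates $H_{2i}(BGL_1)$. The cell decomposition in the next proof is classical, see \cite{Helmke}.

\begin{lemma}\label{homology}
If $\dim V=k$, then $H_\ast M(V)$ maps isomorphically onto the subring $\Z[b_0,\dots,b_{k-1}]$ of $H_\ast N$.
\end{lemma}
\pf For $k=0$ the space $M(V)$ is a point, so let $k\geq1$. We have $M_1(V)\simeq\mathbb{P}(V_\cx)$, and $H_\ast M(V)$ is graded commutative. This gives a ring map $\Z[b_0,\dots,b_{k-1}]\to H_\ast M(V)$, which is split injective as a map of groups, as one sees in $H_\ast N$. It remains to show that $H_\ast M_n(V)$ is free of total rank $\binom{n+k-1}{n}$.

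The transpose of an observable pair makes $\xi^\ast$ a quotient $\cx[z]^k/L$ of dimension $n$, supported in $D$. The group $GL_n$ acts freely on such pairs. The orbit space is the space of all these submodules $L$, an open subset of the Quot scheme of the affine line. It is a complex manifold and a model for $M_n(V)$.

By the Hermite normal form, $L$ has a unique basis given by the rows of an upper triangular matrix with monic diagonal entries $f_1,\dots,f_k$, in which the entries above $f_j$ have degree less than $d_j=\deg f_j$. The conditions on $L$ say that $\sum d_j=n$ and that all roots of the $f_j$ lie in $D$. The locus with given $(d_1,\dots,d_k)$ is thus homeomorphic to
$$\textstyle\prod_j\mathrm{Sym}^{d_j}(D)\times\cx^{\sum_j(j-1)d_j},$$
an open cell of even dimension. The sum $d_j+\dots+d_k$ is the dimension of the image in $\cx[z]^k/L$ of the last $k-j+1$ summands, so it is lower semicontinuous. The cells can therefore be ordered so that all initial unions are open. Hence compactly supported cohomology is free with one generator for each of the $\binom{n+k-1}{n}$ cells, and Poincar\'e duality gives the result. \qed

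Given maps $P'\leftarrow P\to P''$ of $E_2$-algebras, the bar construction $P'\otimes_PP''$ can be formed in $E_1$-algebras, by Dunn additivity \cite[5.1.2.2]{HA}. Forgetting the $E_1$-structure preserves geometric realisations.

\begin{proposition}\label{graded}
There is an equivalence of graded $E_1$-rings
$$\Sph[N]\otimes_{\Sph[M(V)]}\Sph\simeq R(V),$$
natural in $V$, where $\Sph[M(V)]\to\Sph$ is the projection.
\end{proposition}
\pf For $\tau\in[0,\infty]$ consider
$$M(V,\xi)\to S^{\Hom(\xi,V_\cx)},\qquad(A,C)\mapsto\tau C.$$
For $\xi=0$ we take the point $0$ for all $\tau$. For $\xi\neq0$ we have $C\neq0$, so this is a homotopy from the zero section to the base point. For each $\tau$ it commutes with the action of little discs, and it is natural in $V$ and $\xi$. So it identifies the two $E_2$-maps
$$\Sph[M(V)]\to\Sph[N]\stackrel{\zeta}{\to}R(V)\qquad\text{and}\qquad\Sph[M(V)]\to\Sph\to R(V).$$
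We obtain a natural $E_1$-map
$$\theta:\Sph[N]\otimes_{\Sph[M(V)]}\Sph\to R(V)\otimes_{R(V)}R(V)=R(V)$$
under $\Sph[N]$.

Let $k=\dim V$. By Lemma \ref{homology}, $H_\ast N$ is free over $H_\ast M(V)$. So the subring $\Z[b_k,b_{k+1},\dots]\subset H_\ast N$ maps isomorphically to the homology of the source of $\theta$. Under the Thom isomorphism, $\zeta_\ast$ is the cap product with the Euler class $\pm c_n^k$. It sends $b_{i_1}\cdots b_{i_n}$ to $\pm b_{i_1-k}\cdots b_{i_n-k}$, so the same subring maps isomorphically to $H_\ast R(V)$. Thus $\theta$ is a homology isomorphism of connective spectra. \qed

\begin{proposition}\label{loops}
For $k\geq1$ there is an equivalence of $E_1$-spaces
$$N\otimes_{M(\re^k)}\ast\simeq\Omega(U/U(k)).$$
\end{proposition}
\pf Let $(A,C)\in M(V,\xi)$. The map $(z-A,C):\xi\to\xi\oplus V_\cx$ is injective for every $z\in D$, so its cokernels form a vector bundle over $D$. Away from the spectrum of $A$, the inclusion of $V_\cx$ trivialises this bundle.

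Consider a product of pairs $(A_i,C_i)$. Over the $i$-th little disc, the operators $z-(r_jA_j+c_j)$ with $j\neq i$ are invertible. So there the bundle of the product is isomorphic to the reparametrised bundle of $(A_i,C_i)$, compatibly with the trivialisations. Such isomorphisms are unique, as the trivialisations are defined on a dense set. They are therefore compatible with composition of little discs and with enlarging $V$. Bundles on $D$ trivialised outside a compact set are classified by the $E_2$-space $\Omega^2BGL(V_\cx)$. We obtain $E_2$-maps
$$\beta_k:M(\re^k)\to\Omega^2BU(k)\simeq\Omega U(k)$$
which are compatible as $k$ increases, and so also a map $\beta_\infty$ on the colimit.

On $M_1\simeq\mathbb{P}(\cx^k)$, the map $\beta_k$ sends a line $\ell$ to the loop which is $z^{\pm1}$ on $\ell$ and the identity on $\ell^\perp$. By Bott's theorem \cite{Bott}, $H_\ast\Omega U(k)=\Z[b_0^{\pm1},b_1,\dots,b_{k-1}]$ on the images of the classes $b_i$, and likewise for $k=\infty$.

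The map $M(\re^\infty)\to N$ is an equivalence. Indeed, the space of operators $A$ is star-shaped, and the non-injective maps $C:\cx^n\to\cx^k$ have codimension $k-n+1$ for $k\geq n$, so $M(\re^\infty,\cx^n)$ is weakly contractible. We thus get an $E_1$-map
$$N\otimes_{M(\re^k)}\ast\simeq M(\re^\infty)\otimes_{M(\re^k)}\ast\to\Omega^2BU\otimes_{\Omega^2BU(k)}\ast.$$
On both sides the K\"unneth spectral sequence collapses, and the map induces the identity of $\Z[b_k,b_{k+1},\dots]$ on homology. Both sides are connected $H$-spaces, so the map is an equivalence. Finally, the classifying space functor on grouplike $E_1$-spaces preserves products and realisations. It therefore takes the target to $U\otimes_{U(k)}\ast=U/U(k)$. \qed

\section{Stiefel manifolds}

\begin{theorem}\label{stiefel}
Let $k\geq1$, and let $\gamma_n$ be the universal bundle over $BU(n)$.
\begin{enumerate}
\item[(a)] There is an equivalence of augmented $E_1$-rings
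$$\Sph[\Omega(U/U(k))]\simeq\bigoplus_{n\geq0}\Sigma^\infty BU(n)^{\Hom(\gamma_n,\cx^k)},$$
where the right hand side is an augmented $E_\infty$-ring under direct sum of bundles.
\item[(b)] There is a coherent product over $U/U(k)$ for which push-forward to a point is symmetric monoidal.
\item[(c)] If $k$ is even, $U/U(k)$ is not an $H$-space.
\end{enumerate}
\end{theorem}
\pf Filter $N$ and $M(V)$ by weight. The unit of filtered spaces is the constant point, which is also terminal. So $N\otimes_{M(V)}\ast$ is an augmented filtered $E_1$-space, functorially in $V$. Let $X(V)$ be its suspension spectrum.

Since $\gr$ is symmetric monoidal and preserves colimits, we have $\gr X(V)\simeq\Sph[N]\otimes_{\Sph[M(V)]}\Sph$. The graded map $\Sph[M(V)]\to\Sph$ which occurs here is necessarily the projection. Proposition \ref{graded} gives $\gr X\simeq R$ as graded $E_1$-algebras in $\mathcal{C}$, and Lemma \ref{split} gives $X\simeq sR$. By the full faithfulness shown in that lemma, the augmentation of $X$ corresponds to the projection of $R$, which is an $E_\infty$-map. Now evaluate at $\re^k$, pass to the colimit of the filtration and apply Proposition \ref{loops}. This proves (a).

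Part (b) follows from Proposition \ref{morita}, because push-forward to a point is base change along the augmentation.

For (c), put $B=U/U(k)$ and use coefficients in $\F_2$. The ring $H^\ast B$ is exterior on classes $x_i$ of degree $2i-1$ for $i>k$, and
$$Sq^{2j}x_i=\binom{i-1}{j}x_{i+j}.$$
In particular, $\tilde H^\ast B$ vanishes in even degrees below $4k+4$.

Suppose that $B$ is an $H$-space, with projective plane $P$. By \cite{BT} there is an exact sequence
$$\cdots\to\tilde H^{n+1}P\stackrel{\iota}{\to}\tilde H^nB\to(\tilde H^\ast B\otimes\tilde H^\ast B)^n\stackrel{\delta}{\to}\tilde H^{n+2}P\to\cdots,$$
in which $\iota$ commutes with Steenrod squares and $\delta(\iota u\otimes\iota v)=uv$. The tensor square starts in degree $4k+2$. So $\iota$ is bijective for $n\leq4k+1$, and $\tilde H^\ast P$ vanishes in odd degrees up to $4k+3$.

For $k<i\leq2k+1$, let $y_i$ be the class with $\iota y_i=x_i$, and put $y=y_{k+1}$. As $H^{4k+2}B=0$, we have
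$$y^2=\delta(x_{k+1}\otimes x_{k+1})\neq0.$$
On the other hand,
$$Sq^{2k}y=y_{2k+1}=Sq^2y_{2k},\qquad Sq^1y=0,\qquad Sq^1y_{2k}=0.$$
For even $k$ the Adem relations give $Sq^{2k+2}=Sq^2Sq^{2k}+Sq^{2k+1}Sq^1$. Hence
$$y^2=Sq^{2k+2}y=Sq^2Sq^2y_{2k}=Sq^3Sq^1y_{2k}=0,$$
a contradiction. \qed

The ring in (a) is the Thom spectrum of an $E_\infty$-map $N\to\Z\times BU$. It therefore has an $E_\infty$-map to the periodic complex cobordism spectrum $MUP$. This defines a commutative monoid over $U/U(k)$ with fibre $MUP$, that is, a twisted cobordism theory to which Proposition \ref{cup} applies.

\begin{thebibliography}{99}
\bibitem{ABG} M. Ando, A.J. Blumberg and D. Gepner, \textsf{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22 (2018)
\bibitem{Arone} G. Arone, \textsf{The Mitchell--Richter filtration of loops on Stiefel manifolds stably splits}, Proc. Amer. Math. Soc. 129 (2001)
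\bibitem{BM} M. Basterra and M.A. Mandell, \textsf{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005)
\bibitem{Bott} R. Bott, \textsf{The space of loops on a Lie group}, Michigan Math. J. 5 (1958)
\bibitem{BT} W. Browder and E. Thomas, \textsf{On the projective plane of an $H$-space}, Illinois J. Math. 7 (1963)
\bibitem{CNY} S. Carmeli, T. Nikolaus and A. Yuan, \textsf{Maps between spherical group rings}, arXiv:2405.06448 (2024)
\bibitem{CM} M.C. Crabb and S.A. Mitchell, \textsf{The loops on $U(n)/O(n)$ and $U(2n)/Sp(n)$}, Math. Proc. Cambridge Philos. Soc. 104 (1988)
\bibitem{Dwyer} W.G. Dwyer, \textsf{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974)
\bibitem{HY} J. Hahn and A. Yuan, \textsf{Multiplicative structure in the stable splitting of $\Omega SL_n(\cx)$}, Adv. Math. 348 (2019), arXiv:1710.05366
\bibitem{HS} F. Hebestreit and S. Sagave, \textsf{Homotopical and operator algebraic twisted $K$-theory}, Math. Ann. 378 (2020)
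\bibitem{HSS} F. Hebestreit, S. Sagave and C. Schlichtkrull, \textsf{Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces}, Forum Math. Sigma 8 (2020)
\bibitem{Helmke} U. Helmke, \textsf{Topology of the moduli space for reachable linear dynamical systems: the complex case}, Math. Systems Theory 19 (1986)
\bibitem{Hubbuck} J.R. Hubbuck, \textsf{On homotopy commutative $H$-spaces}, Topology 8 (1969)
\bibitem{Lannes} J. Lannes, \textsf{Cohomology of groups and function spaces}, preprint (1986)
\bibitem{Lee} C.-N. Lee, \textsf{Stable splittings of the dual spectrum of the classifying space of a compact Lie group}, Amer. J. Math. 114 (1992)
\bibitem{DAG} J. Lurie, \textsf{Derived Algebraic Geometry XIII: Rational and $p$-adic homotopy theory}, preprint (2011)
\bibitem{Rot} J. Lurie, \textsf{Rotation invariance in algebraic $K$-theory}, preprint (2015)
\bibitem{HA} J. Lurie, \textsf{Higher Algebra} (2017)
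\bibitem{MM} J.W. Milnor and J.C. Moore, \textsf{On the structure of Hopf algebras}, Ann. of Math. 81 (1965)
\bibitem{NS} T. Nikolaus and P. Scholze, \textsf{On topological cyclic homology}, Acta Math. 221 (2018)
\bibitem{Nishida} G. Nishida, \textsf{The nilpotency of elements of the stable homotopy groups of spheres}, J. Math. Soc. Japan 25 (1973)
\bibitem{W} R. Waldm\"uller, \textsf{Products and push-forwards in parametrised cohomology theories}, arXiv preprint (2006)
\bibitem{Weiss} M. Weiss, \textsf{Orthogonal calculus}, Trans. Amer. Math. Soc. 347 (1995)
\end{thebibliography}
\end{document}
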